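# Stable discrete expansion shocks for the superbee scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Roe's superbee scheme is not entropy consistent, even for Burgers' equation. For every limiter of Sweby's family other than minmod, and every smooth uniformly convex flux, the fully discrete scheme has monotone travelling waves along all weak expansion shocks that move by one third of a cell per time step. For superbee, these waves are exponentially orbitally stable. As a result, Riemann data smoothed at the scale of the mesh can produce numerical solutions that converge to a non-entropic weak solution. The proof rests on an explicit profile for linear advection and on the computation of its Evans function.

## Notations

We set $h(x):=1+x+x^2$. The sequence $\chi$ equals $1$ for $k\ge0$ and $0$ for $k<0$. The coefficient of $x^k$ in a Laurent series $F$ is written $[x^k]F$. The letter $C$ denotes positive constants whose value may change.

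## 1. Introduction and main results

Section 1.1 describes the schemes and reviews earlier work. Section 1.2 introduces a profile for linear advection and its linearization. The main results are stated in Section 1.3.

### 1.1 Setting of the problem

**The conservation law and its expansion shocks**

We consider
$$\partial_tu+\partial_xf(u)=0,\qquad t>0,\ x\in\mathbb R,\tag{1.1}$$
on a uniform grid with a fixed ratio $\lambda=\Delta t/\Delta x$.

**Hypothesis 1.** *The flux $f$ is smooth near a state $u_*$ such that $\lambda f'(u_*)=1/3$ and $f''(u_*)>0$.*

For Burgers' equation this holds for every $\lambda$, with $u_*=1/(3\lambda)$. For small $\delta>0$, the implicit function theorem gives states $u^-=u^-(\delta)$ and $u^+=u^-+\delta$ near $u_*$, smooth in $\delta$, with $\lambda(f(u^+)-f(u^-))=\delta/3$. The function
$$u_{\rm exp}(t,x):=\begin{cases}u^-&\text{if }x<t/(3\lambda),\\ u^+&\text{if }x>t/(3\lambda)\end{cases}\tag{1.2}$$
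is a weak solution of (1.1) that violates the entropy condition. The entropy solution with the same initial value is a rarefaction wave.

**The numerical schemes**

Sweby's limiters [Swe84] are $\varphi_\beta(r)=\max(0,\min(\beta r,1),\min(r,\beta))$ with $1\le\beta\le2$. The case $\beta=1$ is minmod and the case $\beta=2$ is Roe's superbee [Roe85]. We write $S_\beta(a,b)=\varphi_\beta(a/b)\,b$, with $S_\beta(a,0)=0$, so that
$$S_\beta(a,b)=\min\big(\beta a,\ \beta b,\ \max(a,b)\big)\qquad\text{for }a,b>0.$$
The schemes have the form
$$u_j^{n+1}=u_j^n-\Phi_j^n+\Phi_{j-1}^n.\tag{1.3}$$
Where $f'>0$, Sweby's scheme built on the Godunov or Engquist–Osher flux is given by
$$\Phi_j=\lambda f(u_j)+S_\beta(A_j,A_{j+1}),\quad A_j=\tfrac12\nu_j(1-\nu_j)(u_j-u_{j-1}),\quad \nu_j=\lambda\frac{f(u_j)-f(u_{j-1})}{u_j-u_{j-1}}.\tag{1.4}$$
We only use the following structure.

**Hypothesis 2.** *For values near $u_*$,*
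$$\Phi_j=\lambda f(u_j)+c(u_{j-1},u_j,u_{j+1},s_j)\,s_j,\quad s_j=S_\beta(\tilde a_j,\tilde a_{j+1}),\quad \tilde a_j=\kappa(u_{j-1},u_j)(u_j-u_{j-1}),$$
*where $c$ and $\kappa$ are smooth, $c(u_*,u_*,u_*,0)=1/9$ and $\kappa(u_*,u_*)=1$.*

This covers three standard schemes:

- Sweby's scheme, with $c=1/9$ and $\kappa=\frac92\nu_j(1-\nu_j)$.
- The wave-limiter scheme, with $\kappa=1$ and $c=\frac12\nu_{j+1}(1-\nu_{j+1})$.
- The MUSCL–Hancock scheme, with $\kappa=1$ and $\Phi_j=\lambda f\big(u_j+\frac{s_j}2-\frac\lambda2[f(u_j+\frac{s_j}2)-f(u_j-\frac{s_j}2)]\big)$.

**Earlier work and aim of the article**

Under a CFL condition, Sweby's schemes are total variation diminishing (TVD), so their solutions converge along subsequences to weak solutions. Whether the limit is the entropy solution is a classical question.

- For convex fluxes, positive answers for various limited schemes are due to Osher [Osh85], Osher and Tadmor [OT88], Lions and Souganidis [LS95], and Yang [Yan96, Yan98].
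- Jiang and Yang [JY05] list the van Leer and superbee limiters as open cases. They settle the first for semi-discrete schemes, and Jiang [Jia09] settles it for fully discrete ones. See also [Jia12] on the semi-discrete superbee scheme.
- The failures known to us concern other settings: the unlimited Lax–Wendroff scheme [HHL76], the first order limited downwind scheme (see [DL01, Bou04]), and nonconvex fluxes, for which [KPP07] gives numerical evidence.
- Discrete profiles of *admissible* shocks for second order schemes are constructed in [JYu98, Fan01].

We know of no earlier proof or disproof of entropy consistency for superbee with a convex flux. We give a negative answer for the fully discrete scheme.

### 1.2 A profile for linear advection and its linearization

**The moving frame**

We write $u=u^-+\delta U$ and use the index $k=3j-n$. To a sequence $(W_k)_{k\in\mathbb Z}$ we associate
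$$U_k=W_k-W_{k-3},\quad u_k=u^-+\delta U_k,\quad a_k=U_k-U_{k-3},\quad \tilde a_k=\kappa(u_{k-3},u_k)a_k,$$
and
$$G_k=\frac{\lambda}{\delta}\big(f(u_k)-f(u^-)\big)+c(u_{k-3},u_k,u_{k+3},\delta s_k)\,s_k,\qquad s_k=S_\beta(\tilde a_k,\tilde a_{k+3}).$$
If $W^{n+1}_{k-1}=W^n_k-G^n_k$ for all $k$ and $n$, then $u^n_j:=u^-+\delta U^n_{3j-n}$ solves (1.3).

We say that $W$ satisfies **condition (R)** if all the $\tilde a_k$ are positive and the inequalities in the following table hold. The last column then gives the value of $s_k$.

| indices | inequalities | $s_k$ |
|---|---|---|
| $k\le-1$ | $\beta\tilde a_k<\tilde a_{k+3}$ | $\beta\tilde a_k$ |
| $k=0,1,2$ | $\tilde a_k<\tilde a_{k+3}<\beta\tilde a_k$ | $\tilde a_{k+3}$ |
| $k=3,4,5$ | $\tilde a_{k+3}<\tilde a_k<\beta\tilde a_{k+3}$ | $\tilde a_k$ |
| $k\ge6$ | $\beta\tilde a_{k+3}<\tilde a_k$ | $\beta\tilde a_{k+3}$ |

For any $W$, we define the *frozen scheme* by $(\mathcal N_\delta W)_{k-1}:=W_k-G_k$, where $s_k$ is now always taken from the last column. It agrees with the true scheme under (R).

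In the frozen scheme, $G_k$ is a smooth function of $(\delta,U_{k-3},U_k,U_{k+3})$ up to $\delta=0$. It equals $0$ at $U\equiv0$ and $1/3$ at $U\equiv1$. At $\delta=0$ the frozen scheme is the linear operator $\mathscr L$ given by
$$9(\mathscr LW)_{k-1}=6W_k+3W_{k-3}-s_k,\qquad\text{with }\tilde a_k=a_k.\tag{1.5}$$

**Characteristic roots and the profile**

Let
$$P_-(y)=6-\beta+(3+2\beta)y-\beta y^2,\qquad P_+(y)=3-\beta+(6+2\beta)y-\beta y^2.$$
The sequence $x^{-k}$ solves $\mathscr Lv=\tau v$ on the left when $9\tau x=P_-(x^3)$. The sequence $x^k$ solves it on the right when $9\tau x^2=P_+(x^3)$. For $\tau=1$,
$$9x-P_-(x^3)=(1-x)^2q_-(x),\qquad 9x^2-P_+(x^3)=(1-x)^2q_+(x),$$
where $q_-(x)=\beta h(x)^2-3(2+x)$ and $q_+(x)=\beta h(x)^2-3(1+2x)$.

**Lemma 1.1.** *Let $1<\beta\le2$. In the closed unit disc, $q_-$ has exactly one root $r_-\in(0,1)$, and $q_+$ has exactly two roots $r_+$ and $-r_0$, with $0<r_0<r_+<1$. These roots are simple, and $q_\pm>0$ on $(r_\pm,1)$.*

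**Proposition 1.** *Let $1<\beta\le2$. There is a sequence $W^*$ with $\mathscr LW^*=W^*$ that satisfies (R) for $\delta=0$ and for which $U^*$ is strictly increasing. Moreover, for some $C_\pm>0$ and $m_*\in\mathbb R$,*
$$W^*_k=C_-r_-^{-k}\quad(k\le-1),\qquad W^*_k=\tfrac k3+m_*+C_+r_+^k\quad(k\ge3).$$

Travelling waves with exponential tails for limited linear advection were already discussed by Roe and Baines [RB84, Roe85]; see the account in [PDI19]. Here we need a profile on which the limiter is never at a switching point, and whose linearization is nondegenerate.

**Spectrum of the linearization**

Fix $\rho_\pm\in(r_\pm,\sqrt{r_\pm})$. Let $E$ be the Banach space of sequences with finite norm
$$\|v\|_E=\sup_{k<0}\rho_-^{k}|v_k|+\sup_{k\ge0}\rho_+^{-k}|v_k|.$$

**Proposition 2.** *(i) For $1<\beta\le2$, the operator $\mathrm{Id}-\mathscr L$ is invertible on $E$.*

*(ii) For $\beta=2$, the spectral radius of $\mathscr L$ on $E$ is less than $1$.*

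### 1.3 Main results

**Theorem 1.** *Assume Hypotheses 1 and 2, with $1<\beta\le2$. There exist $\delta_0,\mu_0>0$ such that, for $0<\delta<\delta_0$ and $|\mu|<\mu_0$, there is a strictly increasing sequence $(\bar u^\mu_k)_{k\in\mathbb Z}$ with the following properties.*

- *It converges exponentially to $u^\pm$ as $k\to\pm\infty$.*
- *The sequence $u_j^n=\bar u^\mu_{3j-n}$ solves (1.3).*
- *Its mass is given by $\sum_j(\bar u^\mu_{3j}-\bar u^0_{3j})=\delta\mu$.*

**Theorem 2.** *Assume in addition that $\beta=2$, and let $\delta>0$ be small enough. There exist $\varepsilon_0,C>0$ and $\vartheta\in(0,1)$ such that the following holds. Let*
$$u_j^0=\bar u^0_{3j}+p_j,\qquad |p_j|\le\varepsilon\,(\bar u^0_{3j}-\bar u^0_{3j-3}),\qquad \varepsilon\le\varepsilon_0,$$
*and set $\mu=\delta^{-1}\sum_jp_j$. Then the solution of (1.3) is increasing in $j$ at all times, and*
$$\sum_{j\in\mathbb Z}\big|u_j^n-\bar u^\mu_{3j-n}\big|\le C\varepsilon\delta\,\vartheta^n\qquad\text{for all }n\ge0.$$

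Let $u_{\Delta x}$ be the piecewise constant function associated with any solution from Theorem 1 or 2. The exponential convergence to $u^\pm$ gives
$$\sup_{t\ge0}\|u_{\Delta x}(t)-u_{\rm exp}(t)\|_{L^1(\mathbb R)}\le C\Delta x.$$
Thus the initial data are monotone, have the same range and total variation as the Riemann datum, and converge to it in $L^1$. **The numerical solutions nevertheless converge to the expansion shock (1.2).** For Burgers' equation, the $L^1$ distance from this limit to the entropy solution is $\delta^2t/4$.

The next result shows that the condition $\beta>1$ is sharp. It applies to the minmod, van Leer and monotonized central limiters.

**Proposition 3.** *In (1.4), replace $S_\beta$ by any function such that $0\le S(a,b)\le(a+b)/2$ and $S(a,0)=S(0,a)=0$ for $a,b\ge0$. Let $u^-<u^+$, and let $f$ be strictly convex with $0\le\lambda f'\le1$ on $[u^-,u^+]$. Then the scheme has no solution $u_j^n=\bar u_{qj-pn}$ with $p$ and $q\ge1$ coprime integers and $\bar u$ nondecreasing from $u^-$ to $u^+$.*

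**Scope and limitations**

- The counterexample needs no special flux and no sonic point. The Courant number stays close to $1/3$, inside the usual CFL conditions. An entropy fix acting near sonic points therefore cannot remove it.
- Theorem 1 excludes, for these schemes, any discrete entropy inequality that would force bounded $L^1_{\rm loc}$ limits to be entropy solutions.
- Our data are smoothed at the scale of the mesh. We do not prove that the exact cell averages of a sharp jump are attracted to these profiles.
- We do not treat Courant numbers that stay below $1/3$. In particular, the semi-discrete case of the question in [JY05] is not decided here. The threshold $\delta_0$ is not quantified.

The proof of Theorem 2 uses standard tools: exponential weights [Sat76] and an Evans function for discrete profiles [God03]. As in [Coe24], the limit profile is selected by its mass (see also [Smy90]), and the perturbation is estimated with a single reference operator. The additional difficulty is that the limiter must remain on the same branch at all points and times, including far in the tails.

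### 1.4 Plan of the article

Section 2 proves Proposition 1. Section 3 derives Theorems 1 and 2 from Proposition 2, which is proved in Section 4. The Appendix contains the proofs of two lemmas and of Proposition 3.

## 2. The explicit profile

Define a positive sequence $w$ by $w_1=\dots=w_5=1$ and, for $i\ge0$,
$$w_{-1-i}=\frac{h(r_-)}3r_-^i,\qquad w_0=\frac{2+r_-}3,\qquad w_6=\frac{2+r_+}3,\qquad w_{7+i}=\frac{h(r_+)}3r_+^i.$$
Set $U_k=\sum_{i\le k}w_i$ and $W_k=\sum_{i\ge0}U_{k-3i}$. Then $a_k=w_k+w_{k-1}+w_{k-2}$. With
$$3b_1(x)=8+x,\qquad 3b_2(x)=6+2x+x^2,\qquad 3b_3(x)=3+3x+2x^2+x^3,$$
we have $a_3=a_4=a_5=3$ and, for $l=1,2,3$ and $i\ge0$,
$$a_{3-l}=b_l(r_-),\quad a_{5+l}=b_l(r_+),\quad a_{-1-i}=\tfrac13h(r_-)^2r_-^i,\quad a_{9+i}=\tfrac13h(r_+)^2r_+^i.$$

**The fixed point equation.** Since $q_\pm(r_\pm)=0$, the frozen values of $s_k$ are
$$s_{-1-i}=(2+r_-)r_-^i,\qquad s_0=\dots=s_5=3,\qquad s_{6+i}=(1+2r_+)r_+^i.$$
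We claim that
$$6w_k+3w_{k-1}=s_k+s_{k-1}+s_{k-2}\qquad\text{for all }k.\tag{2.1}$$
Indeed, the two sides have the following common value.

| $k$ | value |
|---|---|
| $k\le-1$ | $h(r_-)(2+r_-)r_-^{-1-k}$ |
| $0$ | $5+3r_-+r_-^2$ |
| $1$ | $8+r_-$ |
| $2,\dots,5$ | $9$ |
| $6$ | $7+2r_+$ |
| $7$ | $4+3r_++2r_+^2$ |
| $k\ge8$ | $h(r_+)(1+2r_+)r_+^{k-8}$ |

Let $R_k=W_k-W_{k-1}-U_k/3-s_k/9$. Equation (2.1) says that $R_k+R_{k-1}+R_{k-2}=0$. So $R$ is 3-periodic, and it tends to $0$ at $-\infty$. Hence $R=0$, that is, $\mathscr LW=W$.

**Condition (R).** Let $x$ be $r_-$ or $r_+$, and let $\gamma=\beta h(x)^2/3$. Then $1+2x\le\gamma\le2+x$ and $3>b_1>b_2>b_3$. On either side, (R) reduces to
$$\beta b_3>3,\qquad \gamma<b_1,\qquad \gamma x<b_2,\qquad \gamma x^2<b_3,\qquad \beta x^3<1.$$
These five inequalities follow, in order, from the positivity on $(0,1)$ of
$$\begin{aligned}
3(1+2x)b_3-3h^2&=3x-x^2-x^3-x^4,\\
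3b_1-3(2+x)&=2-2x,\\
3b_2-3x(2+x)&=6-4x-2x^2,\\
3b_3-3x^2(2+x)&=3+3x-4x^2-2x^3,\\
h^2-3x^3(2+x)&=1+2x+3x^2-4x^3-2x^4.
\end{aligned}$$

**Normalization.** Put $W^*=W/\sum_kw_k$, so that $U^*$ increases from $0$ to $1$. The formula for $k\le-1$ follows by summation. On the right, $W^*_k-W^*_{k-1}=U^*_k/3+s^*_k/9$ tends exponentially to $1/3$. Thus $V_k=W^*_k-k/3-m_*$ tends to $0$ for some $m_*$.

For $k\ge7$, the quantity $V_k-V_{k-1}-V_{k-3}+V_{k-4}$ is a positive multiple of $r_+^k$. The corresponding homogeneous recursion has no nonzero solution tending to $0$. Hence $V_k=C_+r_+^k$ for $k\ge3$, with $C_+>0$. This proves Proposition 1. ∎

## 3. Existence and nonlinear stability of expansion shocks

In this section we assume Proposition 2.

### 3.1 Preliminary observations

On bounded sets of values of $U$, the frozen flux $G_k$ differs from its linear value at $\delta=0$ by $O(\delta)$ in $C^2$, uniformly in $k$. Therefore, as long as $U$ stays in a fixed bounded set,
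$$\|D\mathcal N_\delta(W)-\mathscr L\|_{E\to E}\le C\delta.\tag{3.1}$$

Let $\mathscr L_\delta^-$ be the linearization of the branch $k\le-1$ at $U\equiv0$, and $\mathscr L_\delta^+$ that of the branch $k\ge6$ at $U\equiv1$. We view both as constant coefficient operators on all of $\mathbb Z$. They are described as in Section 1.2 by real quadratic polynomials $P_{\pm,\delta}=P_\pm+O(\delta)$. The simple roots $r_\pm$ persist as real roots $r_\pm(\delta)=r_\pm+O(\delta)$. We set
$$\omega_k=r_-(\delta)^{-k}\quad(k<0),\qquad \omega_k=r_+(\delta)^k\quad(k\ge0).$$

**Lemma 3.1.** *Let $\delta$ be small. Suppose that $|y_k|\le\epsilon\rho_+^k$ for $k\ge3$, and that $|y_{k-1}-(\mathscr L^+_\delta y)_{k-1}|\le\epsilon\rho_+^{2k}$ for $k\ge6$. Then $|y_k|\le C\epsilon\,\omega_k$ for $k\ge3$, with $C$ independent of $\delta$. The analogous statement holds for $k\le-1$.*

For $\beta=2$ we also need a bound on the symbols. If $P(y)=\alpha+\gamma y-2y^2$, expanding the square gives
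$$P(R)^2-|P(Re^{i\xi})|^2=2R(1-\cos\xi)\big[\gamma(\alpha-2R^2)-4\alpha R(1+\cos\xi)\big].\tag{3.2}$$
We have $(\alpha,\gamma)=(4,7)$ for $P_-$ and $(\alpha,\gamma)=(1,10)$ for $P_+$. In both cases the bracket is at least $1$ for $0<R\le1/2$. This range contains $r_\pm^3$ and $\rho_\pm^3$, because $r_\pm<0.61$ by (4.6) below.

We use the following theorem of Thomée [Tho65]. Consider a finitely supported convolution on $\mathbb Z$ whose symbol $\sigma$ satisfies $|\sigma(\xi)|<1$ for $0<|\xi|\le\pi$. Suppose that $\sigma(\xi)=\exp(ia\xi-b\xi^2+O(\xi^3))$ near $0$, with $a\in\mathbb R$ and $\operatorname{Re}b>0$. Then its powers are uniformly bounded on $\ell^\infty$.

Conjugate $\mathscr L_\delta^+$ by the weight $r_+(\delta)^k$. Up to a shift, the result acts on each residue class modulo 3 as a convolution with symbol
$$\sigma(\xi)=\frac{P_{+,\delta}\big(r_+(\delta)^3e^{i\xi}\big)}{9r_+(\delta)^2}.$$
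It has real coefficients and $\sigma(0)=1$. The analogue of (3.2) for $P_{+,\delta}$ gives $|\sigma(\xi)|^2\le1-(1-\cos\xi)/C$ for small $\delta$. Thomée's theorem applies, and the same argument works on the left. Hence, for $\beta=2$:
$$\text{the powers of }\mathscr L_\delta^\pm\text{ are uniformly bounded for the norm }\sup_{k\in\mathbb Z}r_\pm(\delta)^{\mp k}|y_k|.\tag{3.3}$$

### 3.2 Proof of Theorem 1

**Step 1: a fixed point of the frozen scheme.** For $v\in E$, put $W=W^*+\mu\chi+v$ and $\mathcal F(\delta,\mu,v)=\mathcal N_\delta W-W$. Since $G_k$ equals $0$ and $1/3$ at the two end states, $\mathcal F$ takes its values in $E$. It is of class $C^1$ near the origin. Moreover, $\mathcal F(0,0,0)=0$ and $\partial_v\mathcal F(0,0,0)=\mathscr L-\mathrm{Id}$.

By Proposition 2(i) and the implicit function theorem, $\mathcal N_\delta$ has fixed points
$$W^{\delta,\mu}=W^*+\mu\chi+v(\delta,\mu),$$
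where $v$ is $C^1$ in $(\delta,\mu)$ and $\|v\|_E\le C(\delta+|\mu|)$.

**Step 2: the tails.** Let $V_k=W^{\delta,\mu}_k-k/3-m_*-\mu$. By Taylor's formula,
$$V_{k-1}-(\mathscr L^+_\delta V)_{k-1}=O(\delta\rho_+^{2k})\qquad(k\ge6).$$
The sequence $r_+(\delta)^k$ is a fixed point of $\mathscr L_\delta^+$. Thus Lemma 3.1 applies to $y_k=V_k-C_+r_+(\delta)^k$ with $\epsilon=C(\delta+|\mu|)$. Arguing likewise on the left, we obtain, uniformly in $k$,
$$V_k=\big(C_++O(\delta+|\mu|)\big)\omega_k\quad(k\ge3),\qquad W^{\delta,\mu}_k=\big(C_-+O(\delta+|\mu|)\big)\omega_k\quad(k\le-1).\tag{3.4}$$
We can also apply Lemma 3.1 to the difference of the tails for the parameters $\mu$ and $0$. Since $v$ is Lipschitz in $\mu$, this gives
$$|W^{\delta,\mu}_k-W^{\delta,0}_k-\mu\chi_k|\le C|\mu|\,\omega_k\qquad(k\in\mathbb Z).\tag{3.5}$$

**Step 3: return to the true scheme.** By (3.4) in the tails, and by continuity at the finitely many other indices, the increments $U_k-U_{k-1}$ and $\tilde a_k$ are positive and comparable to $\omega_k$. The ratios $\tilde a_{k+3}/\tilde a_k$ converge to those of $W^*$, uniformly in $k$, as $(\delta,\mu)\to0$.

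The ratios of $W^*$ take finitely many values, and they satisfy the strict inequalities of (R). So $W^{\delta,\mu}$ satisfies (R) with a uniform margin, and it is a fixed point of the true scheme. We set $\bar u_k^\mu=u^-+\delta U_k^{\delta,\mu}$. The mass identity follows by telescoping, since $W^{\delta,\mu}_k-W^{\delta,0}_k\to\mu$ as $k\to+\infty$. ∎

### 3.3 Proof of Theorem 2

**Step 1: choice of the limit profile.** We have $|\mu|\le\varepsilon$. Define
$$W^{\rm in}_{3j}=W^{\delta,0}_{3j}+\delta^{-1}\sum_{i\le j}p_i,\qquad W^{\rm in}_k=W^{\delta,\mu}_k\quad\text{for }k\notin3\mathbb Z.$$
This sequence represents the datum $u^0$ on $3\mathbb Z$. We have $|p_j|\le C\varepsilon\delta\,\omega_{3j}$, and the total mass of $p/\delta$ is $\mu$. Together with (3.5), this shows that $v^0:=W^{\rm in}-W^{\delta,\mu}$ satisfies
$$|v^0_k|\le C\varepsilon\,\omega_k.$$

**Step 2: decay for the frozen scheme.** Let $v^n=\mathcal N_\delta^nW^{\rm in}-W^{\delta,\mu}$. By Proposition 2(ii), $\mathscr L$ is a strict contraction for an equivalent norm on $E$. By (3.1), for small $\delta$, the map $v\mapsto\mathcal N_\delta(W^{\delta,\mu}+v)-W^{\delta,\mu}$ is also a strict contraction on the unit ball of that norm. It fixes $0$, so for small $\varepsilon$,
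$$\|v^n\|_E\le C\varepsilon\,\vartheta^n\tag{3.6}$$
with some $\vartheta<1$.

**Step 3: a bound at the decay rate of the profile.** Put $y^n=\chi v^n$ and $R^n=y^{n+1}-\mathscr L^+_\delta y^n$. The sequence $R^n$ vanishes for $k\le-5$. For large $k$, each of its terms is the product of a value of $v^n$ and a value of $V$ or $v^n$. By (3.6), $|R^n_k|\le C\varepsilon\vartheta^n\rho_+^{2k}$ for all $k$.

Since $\rho_+^2<r_+(\delta)$, it follows that $\sup_kr_+(\delta)^{-k}|R_k^n|\le C\varepsilon\vartheta^n$. We insert this bound and (3.3) into Duhamel's formula
$$y^n=(\mathscr L^+_\delta)^ny^0+\sum_{l<n}(\mathscr L^+_\delta)^{n-1-l}R^l.$$
The same argument applies to $(1-\chi)v^n$ with $\mathscr L^-_\delta$. We obtain
$$|v^n_k|\le C\varepsilon\,\omega_k\qquad\text{for all }n\ge0,\ k\in\mathbb Z.\tag{3.7}$$

**Step 4: conclusion.** The profile satisfies (R) with a uniform margin, and its increments are comparable to $\omega_k$. By (3.7), $W^{\delta,\mu}+v^n$ satisfies (R) for every $n$ when $\varepsilon_0$ is small. By induction, the frozen trajectory is the true one, and it is increasing in $j$. Finally,
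$$u_j^n-\bar u^\mu_{3j-n}=\delta\,(v^n_{3j-n}-v^n_{3j-n-3}),$$
so (3.6) gives the stated estimate. ∎

## 4. Spectrum of the operator $\mathscr L$

### 4.1 The Evans function

Let $\tau\ne0$ satisfy the following root condition.

**(A)** The equation $9\tau x=P_-(x^3)$ has exactly one root $\zeta$ in $|x|\le\rho_-$. The equation $9\tau x^2=P_+(x^3)$ has exactly two roots $x_1,x_2$ in $|x|\le\rho_+$, counted with multiplicity. None of them lies on the boundary circle.

We set $e_1=x_1+x_2$, $e_2=x_1x_2$ and
$$z=\tau^{-3},\qquad X=\tau\zeta,\qquad Y=\tau^2e_1,\qquad Z=-\tau e_2.$$

Consider $(\tau-\mathscr L)v=g$ in $E$, and index the equations by $k$ as in (1.5). Those with $k\le-1$ involve only the $v_j$ with $j\le-1$. Those with $k\ge6$ involve only the $v_j$ with $j\ge3$.

Each of these two families has constant coefficients and a symbol that does not vanish on the circle $|x|=\rho_\pm$. Convolution with the Laurent coefficients of the inverse symbol gives a particular solution in the weighted space. The homogeneous solutions form spaces of dimension $1$ and $2$, respectively.

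Together with $v_0,v_1,v_2$, this leaves six unknowns for the six equations $k=0,\dots,5$. Hence $\tau-\mathscr L$ is invertible as soon as it is injective.

Let $\mathscr Lv=\tau v$ with $v\in E$, and write $b=v_{-1}$. The tails impose
$$v_{-2}=\zeta b,\qquad v_{-3}=\zeta^2b,\qquad v_5-e_1v_4+e_2v_3=0.\tag{4.1}$$
Put $d_k=v_k-v_{k-3}$. For $k=0,1,2$ we have $s_k=s_{k+3}=d_{k+3}-d_k$. The six central equations are therefore equivalent to
$$d_{k+3}=7d_k-9(\tau v_{k-1}-v_{k-3}),\qquad 3\tau d_{k+2}=2d_{k+3}+d_k\qquad(k=0,1,2).\tag{4.2}$$

Write $d_0=\tau\alpha$. The equations (4.2) for $k=0$ and $k=1$ give
$$d_2=5\alpha+(6zX^2-6)b,\qquad 5d_1=\tau^2\big(13\alpha+(15zX^2-6zX-9)b\big).$$
The first equation of (4.2) then yields
$$\begin{aligned}
v_3&=\tau\big(8\alpha+(10zX^2-9)b\big),\\
5v_4&=\tau^2\big(59\alpha+(75zX^2+2zX-72)b\big),\\
5v_5&=(200-117/z)\,\alpha+\big(81/z-190+9X+(240z-135)X^2\big)b.
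\end{aligned}$$
The remaining equation, $3\tau d_4=2d_5+d_2$, becomes
$$(125z-124)\,\alpha=\big(120z-117-3zX+150z(1-z)X^2\big)b.\tag{4.3}$$

Substituting (4.3), we find that $z(125z-124)$ times $v_3/\tau$, $v_4/\tau^2$ and $v_5$ equals $\big((1-z)A_l+z^2B_l\big)b$ for $l=3,4,5$ respectively, where
$$\begin{aligned}
A_3&=180z-50z^2X^2,& B_3&=15-24X+10X^2,\\
A_4&=405z-50z^2X-105z^2X^2,& B_4&=21-35X+15X^2,\\
A_5&=729-22z-153zX-162zX^2,& B_5&=28-48X+21X^2.
\end{aligned}$$

Equation (4.3) and the last equation of (4.1) form a linear system for $(\alpha,b)$. Its determinant is $\mathrm{Ev}/z$, where
$$\mathrm{Ev}=(1-z)A+z^2B,\qquad A=A_5-YA_4-ZA_3,\qquad B=B_5-YB_4-ZB_3.\tag{4.4}$$
We conclude that *$\tau-\mathscr L$ is invertible on $E$ whenever (A) holds and $\mathrm{Ev}\ne0$.*

### 4.2 Proof of Proposition 2(i)

At $\tau=1$, condition (A) follows from Lemma 1.1, and
$$X=r_-,\qquad Y=r_+-r_0>0,\qquad Z=r_+r_0>0,\qquad Y+Z=1-(1-r_+)(1+r_0)<1.$$
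Since $0<X<1$, the three quantities
$$B_3=1+4(1-X)+10(1-X)^2,\quad B_4-B_3=(1-X)(6-5X),\quad B_5-B_4=(1-X)(7-6X)$$
are positive. Therefore, at $\tau=1$,
$$0<\mathrm{Ev}=B<B_5.\tag{4.5}$$
This proves (i). ∎

### 4.3 Proof of Proposition 2(ii)

Let $\beta=2$. Evaluating $q_\pm$ at the endpoints of the following intervals gives
$$0.6<r_-<0.61,\qquad 0.48<r_+<0.49,\qquad 0.28<r_0<0.3.\tag{4.6}$$
By (3.2) and $q_\pm(\rho_\pm)>0$, we have $|P_-(x^3)|<9\rho_-$ on $|x|=\rho_-$ and $|P_+(x^3)|<9\rho_+^2$ on $|x|=\rho_+$. Rouché's theorem gives (A) on a neighbourhood of $\{|\tau|\ge1\}$.

**Step 1: $X$, $Y$ and $Z$ are power series in $z$ with nonnegative coefficients.** We use the Wiener–Hopf argument familiar from random walks [Spi56]. Write
$$1-\frac{P_+(x^3)}{9\tau x^2}=\Big(1-\frac{x_1}x\Big)\Big(1-\frac{x_2}x\Big)g(x),$$
where $g$ is holomorphic without zeros on $|x|\le\rho_+$, and $g(0)=1/(9Z)$. Take logarithms on the circle and compare the coefficients of $x^{-1}$ and $x^0$. Doing the same on the left, we get
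$$e_1=\sum_{n\ge1}\frac{[y^{(2n-1)/3}]P_+^n}{n(9\tau)^n},\qquad Z=\frac19\exp\sum_{n\ge1}\frac{[y^{2n/3}]P_+^n}{n(9\tau)^n},\qquad \zeta=\sum_{n\ge1}\frac{[y^{(n-1)/3}]P_-^n}{n(9\tau)^n}.$$
Terms with a non-integer exponent are zero. So $X$, $Y$ and $Z$ are power series in $z$, convergent beyond the closed unit disc.

For $P=\alpha+\gamma y-2y^2$, the identity $P\,(P^n)'=nP'P^n$ shows that $c_k=[y^k]P^n$ satisfies
$$\alpha(k+1)c_{k+1}=\gamma(n-k)c_k-2(2n-k+1)c_{k-1},\qquad c_{-1}=0<c_0.$$
Suppose that $0\le c_{k-1}\le c_k$.

- For $P_-$, we get $c_{k+1}\ge c_k$ if $3n\ge9k+6$. This holds when $k+1\le n/3$.
- For $P_+$, we get $c_{k+1}\ge c_k$ if $6n\ge9k+3$. This holds when $k+1\le2n/3$.

By induction, every coefficient in the three series is nonnegative.

**Step 2: bounds on the unit disc.** By Step 1 and (4.6), for $|z|\le1$,
$$|X|\le0.61,\qquad |Y|\le0.21,\qquad |Z|\le0.15.$$
Next we bound the derivatives at $z=1$. The roots satisfy
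$$9\tau=4\zeta^{-1}+7\zeta^2-2\zeta^5,\qquad 9\tau=x_i^{-2}+10x_i-2x_i^4.$$
Differentiating at $\tau=1$, with $x_1=r_+$ and $x_2=-r_0$, and using (4.6), we find
$$-2.6\le\partial_\tau\zeta<0,\qquad -1.31\le\partial_\tau x_1<0,\qquad 0<\partial_\tau x_2\le0.11.$$
At that point $\partial_z=-\frac13\partial_\tau$. Hence
$$X'(1)\le1,\qquad Y'(1)\le\tfrac12,\qquad Z'(1)\le\tfrac12.$$

For $|z|\le1$, the triangle inequality gives
$$|A-729|\le22+153|X|+162|X|^2+|Y|\big(405+50|X|+105|X|^2\big)+|Z|\big(180+50|X|^2\big)\le306.$$
The Taylor coefficients of $B$ are bounded in modulus by those of
$$B^\sharp=28+48X+21X^2+Y(21+35X+15X^2)+Z(15+24X+10X^2).$$
Since $|1-z^n|\le n|1-z|$, it follows that
$$|B(z)-B(1)|\le(B^\sharp)'(1)\,|1-z|\le(90.3+24+16.7)\,|1-z|=131\,|1-z|.$$
Finally, (4.5) and (4.6) give $0<B(1)<7$.

**Step 3: absence of zeros.** For $|z|\le1$ with $z\ne1$, rewrite (4.4) as
$$\mathrm{Ev}=(1-z)\widehat A+B(1),\qquad \widehat A=A+z^2\,\frac{B(z)-B(1)}{1-z}-(1+z)B(1).$$
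By Step 2, $|\widehat A-729|\le306+131+14<729$. Both $\widehat A$ and $1-z$ thus have positive real part, so their product is not a negative real number. As $B(1)>0$, the function $\mathrm{Ev}$ does not vanish there. It does not vanish at $z=1$ either, by (4.5).

So $\tau-\mathscr L$ is invertible for all $|\tau|\ge1$. The spectrum is compact, which proves (ii). ∎

## 5. Appendix

**Proof of Lemma 1.1**

The polynomials $q_\pm$ are strictly convex on $\mathbb R$, and $q_\pm(0)<0<q_\pm(1)$. Each has two simple real roots and a pair of non-real roots $\xi,\bar\xi$.

For $q_-$, we have $q_-(-1)<0<q_-(-2)$, so the negative root lies in $(-2,-1)$. The product of the moduli of the four roots is $(6-\beta)/\beta\ge2$. Hence $|\xi|>1$.

For $q_+$, we have $q_+(-1/2)>0$, so $r_0<1/2$. Since $|\xi|^2r_+r_0=(3-\beta)/\beta\ge1/2$, again $|\xi|>1$.

It remains to compare $r_0$ and $r_+$. We have
$$q_+(-r_+)=q_+(-r_+)-q_+(r_+)=4r_+\big(3-\beta(1+r_+^2)\big).$$
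This is positive, because $\beta=3(1+2r_+)/h(r_+)^2$ and $(1+2x)(1+x^2)<h(x)^2$ for $x>0$. Hence $r_0<r_+$. ∎

**Proof of Lemma 3.1**

Choose $\eta$ and $\rho'$ with $\max(\rho_+^2,r_0)<\eta<r_+$ and $\rho_+<\rho'<1$. The function $\hat y(z)=\sum_{k\ge3}y_kz^k$ is holomorphic for $|z|<1/\rho_+$. Multiplying the recursion by $z^{k+3}$ and summing over $k\ge6$ gives
$$\big(9z^4-z^6P_{+,\delta}(z^{-3})\big)\,\hat y(z)=F(z),$$
where $F$ is holomorphic and bounded by $C\epsilon$ on a neighbourhood of $\{|z|\le1/\eta\}$.

By Lemma 1.1, for small $\delta$, the polynomial factor has exactly one zero in the annulus $1/\rho'\le|z|\le1/\eta$. It is the simple zero $1/r_+(\delta)$. The factor is also uniformly bounded below on the boundary of the annulus.

In Cauchy's formula for $y_k$, move the contour from $|z|=1/\rho'$ to $|z|=1/\eta$. The residue contributes $O(\epsilon\,r_+(\delta)^k)$ and the new integral contributes $O(\epsilon\eta^k)$. The proof on the left is the same, with $\rho_-^2<\eta<r_-$. ∎

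**Proof of Proposition 3**

Suppose that such a profile exists, and let $\delta=u^+-u^-$. Write $a_k=\bar u_k-\bar u_{k-q}$, let $\nu_k$ and $A_k$ be the corresponding quantities in (1.4), and put $S_k=S(A_k,A_{k+q})$. The profile equation is
$$\bar u_k-\bar u_{k-p}=\Phi_k-\Phi_{k-q},\qquad \Phi_k=\lambda f(\bar u_k)+S_k.$$
Summing over $k$ shows that $\sigma:=p/q$ equals $\lambda(f(u^+)-f(u^-))/\delta$, which lies in $(0,1)$.

Let $D(u)=\lambda f(u^-)+\sigma(u-u^-)-\lambda f(u)$. This function is positive on $(u^-,u^+)$ and vanishes at both ends. Summing the profile equation from $-\infty$ to $k$ gives
$$\sum_{i=0}^{p-1}(\bar u_{k-i}-\bar u_k)-\sigma\sum_{i=0}^{q-1}(\bar u_{k-i}-\bar u_k)=\sum_{i=0}^{q-1}\big(S_{k-i}-D(\bar u_{k-i})\big).$$
The left side and the $S_k$ are summable in $k$, hence so is $D(\bar u_k)$. Since $\sum_k(\bar u_k-\bar u_{k-i})=i\delta$, a second summation yields
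$$\sum_kS_k-\sum_kD(\bar u_k)=\tfrac12q\delta\,\sigma(1-\sigma).\tag{5.1}$$

In particular some $S_k$ is positive. Then $a_k$ and $a_{k+q}$ are both positive, so $u^-<\bar u_k<u^+$ and $\sum_kD(\bar u_k)>0$.

On the other hand, $\sum_ka_k=q\delta$ and $\sum_k\nu_ka_k=q\delta\sigma$. By the concavity of $\nu(1-\nu)$,
$$\sum_kS_k\le\sum_kA_k=\tfrac12\sum_k\nu_k(1-\nu_k)a_k\le\tfrac12q\delta\,\sigma(1-\sigma).$$
This contradicts (5.1). ∎

## References

- [Bou04] F. Bouchut, An antidiffusive entropy scheme for monotone scalar conservation laws, *J. Sci. Comput.* 21 (2004).
- [Coe24] L. Coeuret, Nonlinear orbital stability of stationary discrete shock profiles for scalar conservation laws, arXiv:2409.18930.
- [DL01] B. Després, F. Lagoutière, Contact discontinuity capturing schemes for linear advection and compressible gas dynamics, *J. Sci. Comput.* 16 (2001).
- [Fan01] H. Fan, Existence of discrete shock profiles of a class of monotonicity preserving schemes for conservation laws, *Math. Comp.* 70 (2001).
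- [God03] P. Godillon, Green's function pointwise estimates for the modified Lax–Friedrichs scheme, *M2AN* 37 (2003).
- [HHL76] A. Harten, J. M. Hyman, P. D. Lax, On finite-difference approximations and entropy conditions for shocks, *Comm. Pure Appl. Math.* 29 (1976).
- [Jia09] N. Jiang, On the convergence of fully-discrete high-resolution schemes with van Leer's flux limiter for conservation laws, *Methods Appl. Anal.* 16 (2009).
- [Jia12] N. Jiang, On the convergence of semi-discrete high resolution schemes with superbee flux limiter for conservation laws, in *Hyperbolic Problems: Theory, Numerics and Applications* (2012).
- [JY05] N. Jiang, H. Yang, On convergence of semi-discrete high resolution schemes with van Leer's flux limiter for conservation laws, *Methods Appl. Anal.* 12 (2005).
- [JYu98] G.-S. Jiang, S.-H. Yu, Discrete shocks for finite difference approximations to scalar conservation laws, *SIAM J. Numer. Anal.* 35 (1998).
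- [KPP07] A. Kurganov, G. Petrova, B. Popov, Adaptive semidiscrete central-upwind schemes for nonconvex hyperbolic conservation laws, *SIAM J. Sci. Comput.* 29 (2007).
- [LS95] P.-L. Lions, P. E. Souganidis, Convergence of MUSCL and filtered schemes for scalar conservation laws and Hamilton–Jacobi equations, *Numer. Math.* 69 (1995).
- [Osh85] S. Osher, Convergence of generalized MUSCL schemes, *SIAM J. Numer. Anal.* 22 (1985).
- [OT88] S. Osher, E. Tadmor, On the convergence of difference approximations to scalar conservation laws, *Math. Comp.* 50 (1988).
- [PDI19] S. Pirozzoli, S. Di Giorgio, A. Iafrati, On algebraic TVD-VOF methods for tracking material interfaces, arXiv:1903.11949.
- [RB84] P. L. Roe, M. J. Baines, Asymptotic behaviour of some non-linear schemes for linear advection, *Notes Numer. Fluid Mech.* 7 (1984).
- [Roe85] P. L. Roe, Some contributions to the modelling of discontinuous flows, *Lectures in Appl. Math.* 22, AMS (1985).
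- [Sat76] D. H. Sattinger, On the stability of waves of nonlinear parabolic systems, *Adv. Math.* 22 (1976).
- [Smy90] Y. S. Smyrlis, Existence and stability of stationary profiles of the LW scheme, *Comm. Pure Appl. Math.* 43 (1990).
- [Spi56] F. Spitzer, A combinatorial lemma and its application to probability theory, *Trans. Amer. Math. Soc.* 82 (1956).
- [Swe84] P. K. Sweby, High resolution schemes using flux limiters for hyperbolic conservation laws, *SIAM J. Numer. Anal.* 21 (1984).
- [Tho65] V. Thomée, Stability of difference schemes in the maximum-norm, *J. Differential Equations* 1 (1965).
- [Yan96] H. Yang, On wavewise entropy inequalities for high-resolution schemes I: the semidiscrete case, *Math. Comp.* 65 (1996).
- [Yan98] H. Yang, On wavewise entropy inequality for high-resolution schemes II: fully discrete MUSCL schemes with exact evolution in small time, *SIAM J. Numer. Anal.* 36 (1998).
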